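\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}

\begin{document}

\title{RIGHT-HANDED NEUTRINO MASSES:\\ EXACT RANGES AND LEVEL CROSSINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Once the Dirac mass matrix is chosen, the see-saw formula fixes the heavy neutrino masses in terms of low energy parameters. Two of these, the Majorana phases, cannot be measured in oscillations. Which heavy masses remain possible, and can two of them coincide? So far this has been studied with expansions in the Dirac mass hierarchy and with numerical scans. Here it is solved without an expansion. For any number of generations, the extreme values of each mass over the phases are eigenvalues of explicit matrices, unless they lie at a level crossing. All gaps between the allowed intervals are found. For three generations and generic parameters there are at most six crossing points, and their masses follow from a sextic equation given in closed form. Consequences for quark-like Dirac masses are derived, including the sharp limits on the intermediate mass $M_2$.
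\end{abstract}

\section{Introduction}

This paper concerns the bottom-up reconstruction of the right-handed (RH) neutrino sector in the type I see-saw \cite{seesaw}. In the review \cite{smirnov}, following \cite{afs}, the RH masses were displayed for selected values of the Majorana phases. They are strongly hierarchical except near special points, where two levels meet and the lightest mass grows by orders of magnitude. My aim is to replace this picture by exact statements which cover all values of the phases.

Sec.~2 recalls the earlier results, and Sec.~3 lists the questions they leave. In Sec.~4 the problem is reduced to one Hermitian matrix, and the bounds and gaps are derived. The level crossings are found in Sec.~5. In Sec.~6 the results are applied to hierarchical Dirac masses.

\section{What Is Known?}

\subsection{The Reconstruction Problem}

In the flavor basis the light mass matrix is
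\begin{equation}
m=-m_D^TM_R^{-1}m_D=U^*\,\diag(m_ke^{-i\phi_k})\,U^\dagger ,
\label{seesaw}
\end{equation}
where $U$ contains the mixing angles and the Dirac phase $\delta$. A common shift of the $\phi_k$ has no effect, and in the notation of \cite{smirnov} $\phi=(2\rho,0,2\sigma)$. Write
\begin{equation}
m_D^\dagger m_D=V_L^\dagger\,\diag(m_{Dl}^2)\,V_L,\qquad W\equiv V_LU,\qquad \tilde m\equiv V_L^*\,m\,V_L^\dagger ,
\end{equation}
with $m_{D1}\le m_{D2}\le\dots$. Throughout, there are $n$ light and $n$ heavy neutrinos, all $m_k$ and $m_{Dl}$ are positive, and $m_k$, $U$, $m_D$ are held fixed. The RH masses $M_1\le\dots\le M_n$ are then continuous functions of $\phi$, so each of them fills a closed interval.

\subsection{Hierarchical Approximation}

For $n=3$ and $m_{D1}\ll m_{D2}\ll m_{D3}$ one has \cite{branco,afs,decrypt,full}
\begin{equation}
M_1\approx\frac{m_{D1}^2}{|\tilde m_{11}|},\qquad
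M_2\approx\frac{m_{D2}^2}{m_1m_2m_3}\frac{|\tilde m_{11}|}{|(\tilde m^{-1})_{33}|},\qquad
M_3\approx m_{D3}^2|(\tilde m^{-1})_{33}| .
\label{approx}
\end{equation}
These formulas fail when $\tilde m_{11}$ or $(\tilde m^{-1})_{33}$ is small. There, separate expansions give quasi-degenerate pairs \cite{afs}. In particular,
\begin{equation}
M_1\approx M_2\approx m_{D1}m_{D2}/|\tilde m_{12}|\qquad(\tilde m_{11}\approx0).
\label{afs}
\end{equation}
In the analysis of \cite{afs}, leptogenesis at this crossing needs a relative splitting below about $10^{-5}$. Compact spectra, where both quantities are small, were studied in \cite{buccella}.

The intervals of $M_1$ and $M_2$ were estimated from Eq.~(\ref{approx}) in \cite{yang}, for a nearly massless lightest neutrino. The recent study \cite{hu} uses random scans. For $V_L=1$ and normal ordering, seven of its roughly $5\times10^7$ points have $M_2/M_1\lesssim2$, so a scan is a poor probe of the crossings. On the mathematical side, a degeneracy of two singular values of a complex symmetric matrix has codimension two \cite{dieci}. With two Majorana phases one therefore expects isolated crossing points, but this does not say whether or where they exist.

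\section{The Questions}

For an arbitrary Dirac matrix:

1). What are the smallest and largest values of each $M_a$?

2). When are two neighboring intervals separated by a gap?

3). Can the Majorana phases alone make two masses exactly equal? At which mass, and in how many ways?

To my knowledge none of these has had an exact answer. Theorems~\ref{bounds}--\ref{edges} settle the second question for any $n$ and reduce the first to the third. Theorem~\ref{cross} settles the third for $n=3$, apart from special cases which are specified there.

\section{From Light Masses to Heavy Masses}

\subsection{One Hermitian Matrix}

Let $E=\diag(e^{i\phi_k})$ and $B=m_DU\,\diag(m_k^{-1/2})$. Then $M_R=-BEB^T$. Define
\begin{equation}
H=B^\dagger B,\qquad H_{kk'}=\sum_l\frac{m_{Dl}^2\,W_{lk}^*W_{lk'}}{\sqrt{m_km_{k'}}},\qquad G=H^{-1},\qquad\Delta=\det H .
\end{equation}
The matrix $H$ is positive definite and does not contain the Majorana phases. Also $\Delta=M_1\cdots M_n$.

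Use the Takagi factorization $BEB^T=V\diag(M_a)V^T$ with unitary $V$. The columns $y_a$ of $Y=B^{-1}V\diag(\sqrt{M_a})$ satisfy
\begin{equation}
Hy_a=M_aE\,y_a^*,\qquad Y^\dagger HY=\diag(M_a),\qquad Y^\dagger EY^*=1 .
\label{eigen}
\end{equation}
So $O=E^{-1/2}Y$ is complex orthogonal, as in the parameterization of \cite{ci}. Eq.~(\ref{eigen}) also shows that the $M_a^2$ are the eigenvalues of $EH^*E^*H$.

For $M>0$ consider the real quadratic form on $\mathbb C^n=\mathbb R^{2n}$
\begin{equation}
K(y)=y^\dagger Hy-M\,\re\sum_ke^{i\phi_k}(y_k^*)^2 .
\end{equation}
With $y=\sum_a\zeta_ay_a$ it becomes
\begin{equation}
K=\sum_a\left[(M_a-M)(\re\,\zeta_a)^2+(M_a+M)(\im\,\zeta_a)^2\right].
\label{count}
\end{equation}
Thus the negative directions of $K$ count the masses below $M$, and the kernel of $K$, given by $Hy=MEy^*$, counts the masses equal to $M$. This is the standard variational description of Takagi values, see e.g.\ \cite{danciger}.

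\subsection{Bounds}

Let $\eta$ be a diagonal matrix with $n_+$ entries $+1$ and $n_-$ entries $-1$. The problem
\begin{equation}
Hy=\mu\,\eta\,y
\label{signed}
\end{equation}
is equivalent to diagonalizing the Hermitian matrix $H^{1/2}\eta H^{1/2}$. It has $n_+$ positive eigenvalues $\mu_1(\eta)\le\dots\le\mu_{n_+}(\eta)$ and $n_-$ negative ones. In an eigenbasis orthonormal with respect to $H$, the form $H-M\eta$ is diagonal with entries $1-M/\mu$. Its negative directions therefore count the $\mu_r(\eta)$ below $M$.

Each $\mu_r(\eta)$ is a RH mass for suitable phases. Indeed, by Eq.~(\ref{eigen}) it is enough to take an eigenvector $y$ and choose
\begin{equation}
e^{i\phi_k}y_k^*=\eta_ky_k\qquad\text{for all }k .
\label{phases}
\end{equation}
For complex $H$ these phases are in general not CP conserving.

\begin{theorem}\label{bounds}
For all Majorana phases,
\begin{equation}
M_{2r-n_+}\le\mu_r(\eta)\le M_{2r-1+n_-},
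\label{main}
\end{equation}
each inequality being asserted when its index lies in $1,\dots,n$. Equality is possible only at the phases (\ref{phases}) of an eigenvector belonging to $\mu_r(\eta)$.
\end{theorem}

\begin{proof}
Put $M=\mu_r(\eta)$ and $u_k=e^{-i\phi_k/2}y_k$. Then
\begin{equation}
K(y)=y^\dagger(H-M\eta)y+2M\sum_{\eta_k=+1}(\im\,u_k)^2-2M\sum_{\eta_k=-1}(\re\,u_k)^2 .
\label{identity}
\end{equation}
Take the complex span of the eigenvectors of $\mu_1,\dots,\mu_r$, and impose $\im\,u_k=0$ wherever $\eta_k=+1$. This leaves a real subspace of dimension at least $a=2r-n_+$, on which the surviving terms of Eq.~(\ref{identity}) are non-positive. By Eq.~(\ref{count}), $M_a\le M$. If $M_a=M$, then $K$ has fewer than $a$ negative directions, so $K(y)=0$ for some $y\neq0$ in the subspace. Each term in Eq.~(\ref{identity}) then vanishes. This means that $y$ is an eigenvector for $\mu_r$ and obeys Eq.~(\ref{phases}).

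Next take the span of all eigenvectors except those of $\mu_1,\dots,\mu_{r-1}$, and impose $\re\,u_k=0$ wherever $\eta_k=-1$. The real codimension is at most $a-1$, where now $a=2r-1+n_-$, and the surviving terms are non-negative. Hence $M_a\ge M$. If $M_a=M$, then $K\le0$ on some $a$-dimensional subspace. This subspace meets the constructed one in a non-zero vector, and again each term vanishes on that vector.
\end{proof}

\subsection{Gaps}

\begin{theorem}\label{gaps}
A value $M>0$ is not a RH mass for any choice of the phases if and only if there is an $\eta$, with $n_+=a$ say, such that
\begin{equation}
\mu_a(\eta)<M<\mu_1(-\eta).
\label{gap}
\end{equation}
In this case $\max_\phi M_a=\mu_a(\eta)$ and $\min_\phi M_{a+1}=\mu_1(-\eta)$. For $a=0$ or $a=n$, the conditions and statements with undefined quantities are omitted.
\end{theorem}

\begin{proof}
Suppose Eq.~(\ref{gap}) holds. Theorem~\ref{bounds} gives $M_a\le\mu_a(\eta)$ and $M_{a+1}\ge\mu_1(-\eta)$, so $M$ is never a mass. At suitable phases $\mu_a(\eta)$ is a mass. It lies below $M$, so it is one of $M_1,\dots,M_a$, and then $M_a=\mu_a(\eta)$. The same argument applies to $M_{a+1}$.

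Conversely, $M$ is a mass for some phases exactly when $|(Hy)_k|=M|y_k|$ for all $k$ and some $y\ne0$. Equivalently, $\det(H-MZ)=0$ for some $Z=\diag(z_k)$ with $|z_k|=1$. Suppose this never happens. As a function of one $z_k$ the determinant is $f+gz_k$, and $|f|\ne|g|$ for all values of the other variables. These variables range over a connected torus. So either $|g|>|f|$ always, or $|g|<|f|$ always. Let $I$ be the set of indices of the first kind. (This is the order of a component of an amoeba complement \cite{fpt}.)

Now let $Z$ run over sign matrices. Changing $z_k$ from $-1$ to $+1$ subtracts a positive matrix of rank one from $H-MZ$. The number of negative eigenvalues rises by one if the determinant changes sign, that is, if $k\in I$. Otherwise it stays the same. At $Z=-1$ this number is zero. Choose $\eta_k=+1$ precisely for $k\in I$. Then $H-M\eta$ has $|I|$ negative eigenvalues, $H+M\eta$ has none, and neither is singular. This is Eq.~(\ref{gap}) with $a=|I|$.
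\end{proof}

In particular, $\min M_1$ and $\max M_n$ are the extreme eigenvalues of $H$.

\subsection{Are the Bounds Reached?}

Without a gap the bounds (\ref{main}) need not be reached, but only a level crossing can prevent it. The proof compares two counts of a Morse index, an idea used for the energy bands of periodic graphs in \cite{bccm}.

\begin{theorem}\label{edges}
The maximum of $M_a$ over the phases either equals the least of its upper bounds in Eq.~(\ref{main}), or is attained at a point where $M_a$ is degenerate with another mass. The same holds for the minimum and the greatest lower bound.
\end{theorem}

\begin{proof}
By continuity and compactness, each alternative survives a limit in $H$. So we may assume that for every $\eta$ the eigenvalues in Eq.~(\ref{signed}) are simple and the eigenvectors have no zero components. Such $H$ are dense: the conditions fail only on an algebraic set, and they hold for a small perturbation, with all elements non-zero, of a diagonal matrix with distinct entries.

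Let $M_a$ have an extremum at $\phi^0$, where it is non-degenerate. Put $M=M_a(\phi^0)$ and $y^0=y_a(\phi^0)$. Near $\phi^0$ both $M_a$ and $y_a$ are smooth. By Eq.~(\ref{count}),
\begin{equation}
K=s^2\,[M_a(\phi)-M]+K(y_\perp),\qquad y=s\,y_a(\phi)+y_\perp ,
\label{first}
\end{equation}
where the last form is non-degenerate and has $a-1$ negative directions. Hence $(y^0,\phi^0)$ is a critical point of $K$ as a function of both $y$ and $\phi$. The condition $\partial K/\partial\phi_k=0$ says that $e^{i\phi^0_k}(y_k^{0*})^2$ is real. This gives Eq.~(\ref{phases}) for some $\eta$, and so $M=\mu_r(\eta)$ for some $r$.

All $y_k^0$ are non-zero, so we can replace $\phi_k$ by $\psi_k=\phi_k-2\arg y_k$. Then $K=y^\dagger Hy-M\sum_k|y_k|^2\cos\psi_k$, and to second order
\begin{equation}
K=y^\dagger(H-M\eta)y+\frac M2\sum_k\eta_k|y_k^0|^2(\delta\psi_k)^2 .
\end{equation}
The Hessian thus has $2(r-1)+n_-$ negative directions and exactly two null directions. In Eq.~(\ref{first}), $s$ supplies one null direction. So the Hessian of $M_a(\phi)$ has exactly one, and its number of negative directions is
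\begin{equation}
2(r-1)+n_--(a-1).
\end{equation}
At a maximum this number is $n-1$, which gives $a=2r-n_+$. At a minimum it is zero, which gives $a=2r-1+n_-$. In each case $M$ is one of the corresponding bounds (\ref{main}). Being attained, it is the best one.
\end{proof}

\subsection{Three Generations}

From now on $n=3$, and $(i,j,k)$ is a permutation of $(1,2,3)$. Let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of $H$. Let $\eta^{(k)}$ have its only $+1$ at position $k$, and denote the eigenvalues of $\eta^{(k)}H$ by $\alpha_k,-\beta_k,-\beta_k'$, with $\alpha_k>0$ and $0<\beta_k\le\beta_k'$. Put $\alpha_0=\lambda_2$. Theorem~\ref{bounds} reads
\begin{equation}
\lambda_1\le M_1\le\min_{0\le k\le3}\alpha_k,\qquad
\max_k\beta_k\le M_2\le\min_k\beta_k',\qquad
\max_{0\le k\le3}\alpha_k\le M_3\le\lambda_3 .
\label{three}
\end{equation}
By Theorem~\ref{gaps}, the 1-2 gap exists exactly when $\alpha_k<\beta_k$ for some $k\in\{1,2,3\}$, and the 2-3 gap exactly when $\beta_k'<\alpha_k$ for some such $k$. Expressing symmetric functions of the eigenvalues through traces gives
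\begin{equation}
(\alpha_k-\beta_k)(\alpha_k-\beta_k')(\beta_k+\beta_k')=\Delta\left[1-\tr(\eta^{(k)}H)\,\tr(\eta^{(k)}G)\right].
\end{equation}
So at least one of the two gaps exists if and only if, for some $k$,
\begin{equation}
(H_{kk}-H_{ii}-H_{jj})\,(G_{kk}-G_{ii}-G_{jj})<1 .
\label{criterion}
\end{equation}
This criterion contains only the masses and the moduli $|W_{lk}|$.

\section{Where Do the Levels Cross?}

\subsection{The Crossing Equation}

A \emph{crossing point} is a choice of phases, up to a common shift, at which two masses equal some $M$. The third mass is then $\Delta/M^2$. So the crossing is of type 1-2 if $M^3<\Delta$, and of type 2-3 if $M^3>\Delta$.

Let $x=M^2$ and $C=\Delta G$, and define
\begin{align}
\ell_k(x)&=x|H_{ij}|^2-|C_{ij}|^2,\qquad
q(x)=\Delta^2-x\sum_kC_{kk}^2+x^2\sum_kH_{kk}^2-x^3,\\
R(x)&=q\,\ell_1\ell_2\ell_3-x\left(\ell_1^2\ell_2^2+\ell_2^2\ell_3^2+\ell_3^2\ell_1^2\right).
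\label{sextic}
\end{align}
Let $T=H_{12}H_{23}H_{31}$. For $T\ne0$ the polynomial $R$ has degree six. Up to a sign, $\im\,T$ equals $J\prod_{l<l'}(m_{Dl}^2-m_{Dl'}^2)/(m_1m_2m_3)$, where $J$ is the Jarlskog invariant of $W$.

If $T$ is real and non-zero, a rephasing makes $H$ real and only shifts the $\phi_k$. In that basis set
\begin{equation}
t_k=\frac{T}{H_{ij}^2},\qquad\Lambda_k=H_{kk}-t_k,\qquad f_k(x)=\frac{t_k}{x-\Lambda_k^2}.
\end{equation}

\begin{theorem}\label{cross}
(a) At every crossing point $R(M^2)=0$.

(b) Let $\im\,T\neq0$. Each positive root $x$ of $R$ with $\ell_1\ell_2\ell_3\ne0$ corresponds to exactly one crossing point, with mass $\sqrt x$.

(c) Let $T$ be real and non-zero, and let $x>0$ with $\ell_1\ell_2\ell_3\neq0$. Two masses equal $\sqrt x$ if and only if
\begin{equation}
\sum_k\Lambda_kf_k(x)=1\qquad\text{and}\qquad\sum_kf_k(x)\,e^{i\phi_k}=0 .
\label{real}
\end{equation}
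\end{theorem}

If one $\ell_k$ vanishes at a positive root of $R$, then by Eq.~(\ref{sextic}) a second one does too. So the theorem gives all crossings whenever $T\ne0$ and the three ratios $|C_{ij}/H_{ij}|$ are distinct. There are then \emph{at most six crossing points}. In case (c) this holds because the first condition is a cubic equation and the second describes a triangle with two orientations.

The phases are easily recovered. At a crossing, $EH^*E^*-xG$ annihilates the two corresponding vectors $Hy_a$, so it has rank at most one. Its principal $2\times2$ minors give
\begin{equation}
2x\,\re\!\left(e^{i(\phi_j-\phi_i)}H_{ij}G_{ij}\right)=|H_{ij}|^2+x^2|G_{ij}|^2-(H_{ii}-xG_{ii})(H_{jj}-xG_{jj}),
\end{equation}
and the rank condition selects the solution.

\subsection{Derivation}

Introduce the Hermitian forms
\begin{equation}
Q_k(y)=|w_k|^2-x|y_k|^2,\qquad w\equiv Hy .
\end{equation}
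Their matrices are $h_kh_k^\dagger-xe_ke_k^\dagger$, where $h_k$ is a column of $H$ and $e_k$ a unit vector. For $D=\diag(d_k)$ put $N(d)=\sum_kd_kQ_k=HDH-xD$. Then
\begin{equation}
F(d)\equiv\det N(d)=q\,d_1d_2d_3+x\sum_k\ell_k\,d_k(d_i^2+d_j^2).
\label{cubic}
\end{equation}
To see this, apply the Cauchy--Binet formula to the six vectors $h_k,e_k$. The eight triples with three different indices give the squared principal minors of $H$, and these sum to $q\,d_1d_2d_3$. The triples $(h_i,e_i,e_k)$ and $(h_i,e_i,h_k)$ give $x^2|H_{ij}|^2d_i^2d_k$ and $-x|C_{ij}|^2d_i^2d_k$.

The idea is that a crossing occurs when the plane cubic $F=0$ contains a line.

\medskip\noindent\emph{Proof of (a).} Label the two degenerate solutions of Eq.~(\ref{eigen}) by $y_1,y_2$, and let $p_k=\im(y_{1k}^*y_{2k})$. Eq.~(\ref{eigen}) gives
\begin{equation}
y_1^\dagger Ny_1=y_2^\dagger Ny_2=0,\qquad y_1^\dagger Ny_2=-2ix\;p\cdot d .
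\label{block}
\end{equation}
If $p\cdot d=0$, then $N$ vanishes on a two-dimensional subspace, and so $F(d)=0$.

First let $p_1p_2p_3\neq0$. Then $F$ is $p\cdot d$ times a quadratic form. This form has no squares, since $F$ has no $d_k^3$ terms. The coefficients of $d_i^2d_k$ and $d_j^2d_k$ in $F$ are equal, which forces
\begin{equation}
F=c\,(p\cdot d)\,(p_1d_2d_3+p_2d_1d_3+p_3d_1d_2),\qquad x\ell_k=c\,p_ip_j,\qquad q=c\sum_kp_k^2 .
\label{factor}
\end{equation}
Substitution in Eq.~(\ref{sextic}) gives $R=0$.

In general, $H$ is determined through Eq.~(\ref{eigen}) by $E$, the masses, and an arbitrary complex orthogonal $O$, which we may take in $SO(3,\mathbb C)$. On this connected group each $p_k=\im(O_{k1}^*O_{k2})$ is real analytic and not identically zero. So $p_1p_2p_3\neq0$ on a dense set, and $R=0$ follows by continuity.\hfill$\square$

\medskip\noindent\emph{Proof of (b).} Note first that the off-diagonal elements of $H$ cannot factorize as $H_{ik}=v_iv_k'$. Otherwise $T=H_{21}H_{32}H_{13}=T^*$.

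Put $p_k=1/\ell_k$ and $c=x\ell_1\ell_2\ell_3$. Since $R(x)=0$, Eq.~(\ref{factor}) holds. Thus the matrices $N(d)$ with real $d$ and $p\cdot d=0$ form a two-parameter family of singular Hermitian matrices.

1). \emph{The family has no common null vector.} For such a vector $y$, the matrices $Q_k$ would give $h_kw_k-xy_ke_k=p_kv$ with one vector $v$. Hence $H_{ik}w_k=p_kv_i$ for $i\neq k$. Some $w_k$ is non-zero, and all $H_{ik}$ are non-zero. So $v_i,v_j\ne0$, and then $w_i,w_j\neq0$ as well. Now $H_{ik}=v_i\,p_k/w_k$ factorizes, which is excluded.

2). \emph{The family vanishes on exactly one two-dimensional complex subspace $L$.} This is the simplest case of Kronecker's theory of singular pencils. By 1), some member $N_1$ has rank two. In a suitable basis $N_1$ and a second generator are
\[
N_1=\begin{pmatrix}A&0\\0&0\end{pmatrix},\qquad N_2=\begin{pmatrix}A'&b\\b^\dagger&\nu\end{pmatrix},\qquad\det A\ne0 .
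\]
The identity $\det(N_1+tN_2)=0$ means $\nu=t\,b^\dagger(A+tA')^{-1}b$ for all small $t$. So
\[
\nu=0,\qquad b^\dagger A^{-1}b=0,\qquad b^\dagger A^{-1}A'A^{-1}b=0 ,
\]
and $b\neq0$ by 1). Both forms therefore vanish on the span $L$ of $(0,1)$ and $(A^{-1}b,0)$. Any two-dimensional subspace on which both vanish contains the kernel of $N_1$. It is then orthogonal to $(b,0)$, and so equals $L$.

3). \emph{On $L$ we have $Q_k=p_kQ$ with $Q$ indefinite.} The proportionality follows from 2). If $Q=0$, then $w_k=Mz_ky_k$ on $L$ with $|z_k|=1$. So $H-MZ$ has rank at most one, and the off-diagonal elements factorize, which is excluded. A difference of two squared moduli of linear functions has non-positive determinant on $L$. The determinant is zero only if the two functions are linearly dependent. So if $Q$ had rank one, say $Q=\pm|g|^2$, every coordinate $y_k$ would be a multiple of $g$ on $L$. This contradicts $\dim L=2$.

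4). \emph{There is a crossing.} In suitable coordinates on $L$ we have $Q=\im(\zeta_1^*\zeta_2)$. All $Q_k$ vanish on the real plane $L_0$ where $\zeta_1,\zeta_2$ are real. On $L_0$ the real-linear maps $w_k$ and $My_k$ have equal moduli, so they differ by a rotation or a reflection of $\mathbb C$. A rotation would extend by complex linearity to $L$ and give $Q_k=0$ there, contrary to 3). Hence $w_k=Me^{i\phi_k}y_k^*$ on $L_0$, with fixed phases. For these phases the kernel of $K$ contains $L_0$, so two masses equal $M$.

5). \emph{It is unique.} Take any crossing at this mass, and let $p'$ be its vector in Eq.~(\ref{block}). The quadratic factor in Eq.~(\ref{factor}) is non-degenerate, so $p\cdot d$ is the only linear factor of $F$. Hence $p'$ is a multiple of $p$. By Eq.~(\ref{block}) and 2), the vectors $y_1,y_2$ span $L$. Their real span is a plane on which $Q=0$, so it equals $e^{i\theta}L_0$ for some $\theta$. No coordinate $y_k$ vanishes identically on $L$, since otherwise $w_k$ and $Q_k$ would vanish too. So the phases are those of 4), shifted by $2\theta$.\hfill$\square$

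\medskip\noindent\emph{Proof of (c).} Here $H$ is $\diag(\Lambda_k)$ plus a real symmetric matrix of rank one with diagonal elements $t_k$. Its principal minor on an index set $I$ is $\prod_{k\in I}\Lambda_k+\sum_{k\in I}t_k\prod_{k'\in I\setminus k}\Lambda_{k'}$, and $C_{ij}=-\Lambda_kH_{ij}$. With $\Pi=\prod_k(x-\Lambda_k^2)$ and $\Phi=1-\sum_k\Lambda_kf_k$ this gives
\begin{equation}
\ell_k=\Pi f_if_j,\qquad q=\Pi\Big(x\sum_kf_k^2-\Phi^2\Big),\qquad R=-T^2\,\Pi^2\Phi^2 .
\end{equation}
For real $H$ the characteristic polynomial of $EH^*E^*H$ is $F(d)/(d_1d_2d_3)$ at $d_k=e^{-i\phi_k}$. Therefore
\begin{equation}
\prod_a(M_a^2-x)=q+2x\sum_k\ell_k\cos(\phi_i-\phi_j)=\Pi\Big(x\Big|\sum_kf_ke^{i\phi_k}\Big|^2-\Phi^2\Big).
\label{secular}
\end{equation}
At a crossing, (a) gives $\Phi=0$, and Eq.~(\ref{secular}) then gives the second condition. Conversely, if both conditions hold, the right side has a double zero in $x$.\hfill$\square$

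\subsection{The Allowed Intervals}

The first question of Sec.~3 now has a finite answer. The two outer bounds in Eq.~(\ref{three}) are always reached. For generic $H$, each inner bound can be reached only at the single point (\ref{phases}), so one evaluates the masses there. If the bound is not reached, Theorem~\ref{edges} replaces it by a crossing mass:
\begin{center}
\begin{tabular}{lll}
\hline
quantity & value if the bound is reached & value otherwise\\
\hline
$\max M_1$ & $\min\alpha_k$ & highest 1-2 crossing mass\\
$\min M_2$ & $\max\beta_k$ & lowest crossing mass\\
$\max M_2$ & $\min\beta_k'$ & highest crossing mass\\
$\min M_3$ & $\max\alpha_k$ & lowest 2-3 crossing mass\\
\hline
\end{tabular}
\end{center}
The end points are continuous in $H$, so non-generic cases follow as limits.

As a simple illustration take $H_{kk}=2$ and $H_{ij}=1$ in arbitrary units. Then $\lambda_1=\lambda_2=1$, so $M_1=1$ and $M_2M_3=4$ for all phases. The bound $\beta_k'=(1+\sqrt{17})/2$ is not reached. Instead, Eq.~(\ref{real}) gives $x=4$ and an equilateral triangle, so $\max M_2=2$ at a 2-3 crossing.

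\section{Quark-Like Dirac Masses}

Define
\begin{equation}
\gamma_k=m_k|W_{1k}|^2,\qquad\omega_k=\frac{|W_{3k}|^2}{m_k},\qquad
\Gamma_k=\gamma_k-\gamma_i-\gamma_j,\qquad\Omega_k=\omega_k-\omega_i-\omega_j .
\end{equation}
In Secs.~6.1 and 6.2 the ratios $m_{D1}/m_{D2}$ and $m_{D2}/m_{D3}$ tend to zero at fixed $m_k$ and $W$.

\subsection{Sharp Limits on $M_2$}

If $\Gamma_k$ and $\Omega_k$ are non-zero, the eigenvalues of $\eta^{(k)}H$ are asymptotically
\begin{equation}
\frac{m_{D1}^2}{\Gamma_k},\qquad\frac{m_{D2}^2}{m_1m_2m_3}\frac{\Gamma_k}{\Omega_k},\qquad m_{D3}^2\,\Omega_k .
\end{equation}
The outer two come from the dominant rank-one parts of $G$ and $H$, and the middle one from the determinant.

If one of $\Gamma_k,\Omega_k$ is positive, the other is negative. Otherwise we would have
\[
\gamma_k\omega_k>(\gamma_i+\gamma_j)(\omega_i+\omega_j)\ge(\sqrt{\gamma_i\omega_i}+\sqrt{\gamma_j\omega_j})^2 ,
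\]
which contradicts the orthogonality of the first and third rows of $W$. Theorem~\ref{gaps} then gives, for any $\delta$ and $V_L$,
\begin{align}
\Gamma_k>0:&\qquad\min_\phi M_2\simeq\frac{m_{D2}^2}{m_1m_2m_3}\,\frac{\gamma_k-\gamma_i-\gamma_j}{\omega_i+\omega_j-\omega_k},\label{minM2}\\
\Omega_k>0:&\qquad\max_\phi M_2\simeq\frac{m_{D2}^2}{m_1m_2m_3}\,\frac{\gamma_i+\gamma_j-\gamma_k}{\omega_k-\omega_i-\omega_j}.\label{maxM2}
\end{align}
The condition $\Gamma_k>0$ is the familiar one which prevents $\tilde m_{11}$ from vanishing \cite{vissani}. For $m_1\to0$, Eqs.~(\ref{minM2}) and (\ref{maxM2}) reduce to the expressions used in \cite{yang}.

At finite $m_1$ the numerator and denominator of $M_2$ in Eq.~(\ref{approx}) are strongly correlated. As an example take $V_L=1$ and the rounded values
\[
m_k=(5,10,50)~\text{meV},\qquad|U_{ek}|^2\approx(0.68,0.30,0.022),\qquad|U_{\tau k}|^2\approx(0.21,0.27,0.52).
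\]
Then $\Omega_1>0$ and $\gamma_k\approx(3.4,3.0,1.1)$~meV. The numerator in Eq.~(\ref{maxM2}) is $0.7$~meV, while $\max|\tilde m_{11}|=7.5$~meV. Optimizing the numerator and denominator separately would overestimate $\max M_2$, the mass relevant for $N_2$ leptogenesis \cite{decrypt,full}, by a factor of about ten.

\subsection{The 1-2 Crossing Is Exact}

Let the $\gamma_k$ form a triangle of area $S>0$, and let $J\neq0$. Put $\rho_k=W_{2k}/W_{1k}$ and $s_k=|\rho_i-\rho_j|^2$. The three points $\rho_k$ span a triangle of area $S'=|J|/(2|W_{11}W_{12}W_{13}|^2)$. In units $m_{D1}=1$ write $\epsilon=m_{D2}^{-2}$ and $x=\xi/\epsilon$. Uniformly for bounded $\xi$,
\begin{align*}
\ell_k/\Delta^2&=-\gamma_i\gamma_j\left[1+\epsilon\left(2\re\,\rho_i^*\rho_j-\xi\gamma_k^2s_is_j\right)+o(\epsilon)\right],\\
q/\Delta^2&=-\frac\xi\epsilon\sum_k\gamma_k^2+1-2\xi\sum_k\gamma_k^2|\rho_k|^2+\xi^2\sum_k\gamma_i^2\gamma_j^2s_k^2+o(1).
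\end{align*}
Insert this in $R=0$, written as $q=x\sum_k\ell_i\ell_j/\ell_k$. The $1/\epsilon$ terms cancel. With Heron's formula the limit is
\begin{equation}
1-2X\xi+\left(X^2-64S^2S'^2\right)\xi^2=0,\qquad X=\frac12\sum_k\gamma_k^2(s_i+s_j-s_k),
\end{equation}
so that
\begin{equation}
M_\pm^2\simeq\frac{m_{D1}^2m_{D2}^2}{X\pm8SS'} .
\label{two}
\end{equation}
The denominators are the values of $|\tilde m_{12}|^2$ for the two orientations of the triangle $\tilde m_{11}=0$. The sextic thus reproduces Eq.~(\ref{afs}), which is an independent check of it.

Assume $X>8SS'$, which means that $\tilde m_{11}$ and $\tilde m_{12}$ cannot vanish together. Then, for a sufficiently strong but finite hierarchy:

1). The two simple roots persist. By Theorem~\ref{cross}(b) they are \emph{exact} degeneracies $M_1=M_2$. Hence an arbitrarily small splitting, as needed for a resonant asymmetry \cite{pilaftsis}, can be obtained from the Majorana phases alone.

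2). There is no other 1-2 crossing. Indeed, the elements of $M_R^{-1}$ give
\[
M_1\le m_{D1}m_{D2}/\max(|\tilde m_{11}|,|\tilde m_{12}|),
\]
so $\xi$ stays bounded.

3). The absolute maximum of $M_1$ is $M_-$. Here all $\Gamma_k$ are negative, so every $\alpha_k$ is at least of order $m_{D2}^2/\max_k m_k$. By 2), the upper bound on $M_1$ in Eq.~(\ref{three}) is not reached, and Theorem~\ref{edges} applies.

\subsection{Inverted Ordering}

The exact results also apply to a mild hierarchy. Take $V_L=1$ and inverted ordering, with $\sin^2\theta_{12}\le0.35$, $\sin^2\theta_{13}\le0.025$ and $m_1\ge0.98\,m_2$. These limits contain the measured values. They give $\Gamma_1>0.25\,m_2$. In $\tr(\eta^{(1)}G)$ each of the other two rows of $W$ contributes at least $-m_2/m_{D2}^2$. Therefore
\begin{equation}
\frac1{\alpha_1}-\frac1{\beta_1}-\frac1{\beta_1'}=\tr(\eta^{(1)}G)>m_2\left(\frac{0.25}{m_{D1}^2}-\frac2{m_{D2}^2}\right).
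\end{equation}
This is positive once $m_{D2}\ge3m_{D1}$, and then $\alpha_1<\beta_1$. So a gap separates $M_1$ from $M_2$ for every $m_3>0$, every $\theta_{23}$ and all CP phases.

\section{Conclusions}

The dependence of the RH neutrino masses on the Majorana phases is governed by the single Hermitian matrix $H$. For any number of generations, the eigenvalues of $\eta H$ give all gaps, and all end points of the allowed intervals which do not lie at a crossing. For three generations the crossings follow from Eq.~(\ref{sextic}). Three cubic equations, the spectrum of $H$ and one sextic thus replace the scan over the phases, with no assumption on the Dirac masses or on $V_L$.

For quark-like Dirac masses the known picture is recovered as a limit. In addition, the 1-2 crossings are shown to be exact, and the limits on $M_2$ take the closed forms (\ref{minM2}) and (\ref{maxM2}).

What is left open? The results are exact for the tree-level relation (\ref{seesaw}). One-loop running below the see-saw scale rescales $m$ by a real diagonal matrix on both sides, and can be absorbed in $m_D$. The following are not treated here:

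-- threshold corrections between the heavy masses;

-- the location of the crossings for more than three generations;

-- the baryon asymmetry produced near the crossing points.

\end{document}
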